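\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Persistence exponents of iterated partial sums to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
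Let $\theta_r$ denote the persistence exponent of the $r$-fold iterated partial sums of a centered random walk, or equivalently of $(r-1)$-times integrated Brownian motion. It is known that $\theta_1=1/2$, $\theta_2=1/4$ and $\theta_r\downarrow 3/16$. We prove that $\theta_r$ has a complete asymptotic expansion in powers of $1/r$ and that every coefficient has a closed form: the $k$-th one is a polynomial in $\pi^{-2}$ of degree at most $k$ with rational coefficients, obtained by computing finitely many residues. The expansion begins
$$\theta_r=\frac3{16}+\frac{2}{3\pi^2}\,\frac1r+\Big(\frac{16}{45\pi^2}+\frac{8}{3\pi^4}\Big)\frac1{r^2}+O(r^{-3}).$$
We also expand the persistence exponent of the heat equation to all orders around dimension two. Both results come from an explicit perturbation theory around the non-Markovian Gaussian process of covariance $\sech(t/2)$.
\end{abstract}

\section{Introduction}

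The probability that a strongly correlated sequence keeps its sign for $n$ steps often decays as a power of $n$. The power, called the persistence exponent, depends on the whole correlation structure and has been computed in very few cases. A basic family of examples comes from repeated summation. For i.i.d.\ centered, non-degenerate $X_i$, set
$$S_n^{(1)}=\sum_{k=1}^nX_k,\qquad S_n^{(r)}=\sum_{k=1}^nS_k^{(r-1)},\qquad
p_n^{(r)}=\PP\Big(\max_{1\le k\le n}S_k^{(r)}<0\Big).$$
When the variance is finite, $p_n^{(1)}\asymp n^{-1/2}$. Sinai \cite{Sinai} proved that $p_n^{(2)}\asymp n^{-1/4}$ for the simple random walk. Dembo and Gao \cite{DG} extended this to a large class of walks, and with Ding \cite{DDG} to all walks of finite variance. Denisov and Wachtel \cite{DW} found the exact asymptotics under $2+\delta$ moments.

This paper concerns the exponents for $r\ge3$, to which \cite{AD,DG} draw attention. For a centered stationary Gaussian process $Z$ we write
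$$\EE Z(s)Z(t)=\frac1{2\pi}\int e^{i\omega(s-t)}f(\omega)\,d\omega,\qquad
L_T(f)=-\log\PP(Z>0\text{ on }[0,T]),$$
and $\theta(f)=\lim_{T\to\infty}L_T(f)/T$. By Slepian's lemma, the limit exists when the covariance is non-negative. Multiplying $f$ by a constant does not change it. For real $r\ge1$ and a Brownian motion $B$, the process
$$Z_r(t)=e^{-(r-1/2)t}\int_0^{e^t}(e^t-u)^{r-1}\,dB(u)$$
is stationary, with spectral density proportional to $|\Gamma(\frac12+i\omega)/\Gamma(r+\frac12+i\omega)|^2$, hence to
\begin{equation}\label{fr}
f_r(\omega)=f_\infty(\omega)\prod_{k\ge0}\Big(1+\frac{\omega^2}{(r+k+\frac12)^2}\Big),
\qquad f_\infty(\omega)=\frac{2\pi}{\cosh\pi\omega}.
\end{equation}
Put $\theta_r=\theta(f_r)$. If $r$ is an integer and $|X_1|$ has an exponential moment, then
\begin{equation}\label{discrete}
p_n^{(r)}=n^{-\theta_r+o(1)}
\end{equation}
(see Remark \ref{rem-discrete}).

Aurzada and Dereich \cite{AD} showed that $\theta_r$ is non-increasing. Its limit is $\theta_\infty=\theta(f_\infty)$, the exponent of the process with covariance
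$$K(t)=\sech(t/2);$$
see \cite{MSBC,LS}. This is the constant that governs the probability that a Kac polynomial has no real zero \cite{DPSZ}. Poplavskyi and Schehr \cite{PS} found that $\theta_\infty=3/16$, by matching the Pfaffian description of the zeros due to Matsumoto and Shirai \cite{MaSh} with the solution of the Ising chain in \cite{DHP}. The asymptotic analysis is made rigorous in \cite{FTZ}, and \cite{DC} describes the whole first passage law. We know of no counterpart of this Pfaffian structure for finite $r$. Ehrhardt, Majumdar and Bray \cite{EMB} observed numerically that $\theta_r-\theta_\infty$ is proportional to $1/r$. Our main result determines the dependence on $r$ to every order.

\begin{theorem}\label{main}
There are polynomials $P_k$ with rational coefficients, $\deg P_k\le k$ and $P_k(0)=0$, such that for every $n\ge1$, as $r\to\infty$,
\begin{equation}\label{expansion}
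\theta_r=\frac3{16}+\sum_{k=1}^n\frac{P_k(\pi^{-2})}{r^k}+O(r^{-n-1}).
\end{equation}
Each $P_k$ is obtained by the finite residue computation of Section \ref{sec-closed}. The first two are
$$P_1(x)=\tfrac23x,\qquad P_2(x)=\tfrac{16}{45}x+\tfrac83x^2.$$
\end{theorem}

\begin{remark}
The series (\ref{expansion}) is asymptotic. We do not claim that it converges, and we do not obtain a closed form for an individual $\theta_r$ with $r\ge3$. It is nevertheless accurate for small $r$. The rational function
$$\frac3{16}+\frac{2}{3\pi^2\,(r-\frac8{15}-\frac4{\pi^2})}$$
agrees with (\ref{expansion}) through order $r^{-2}$. Its values at $r=2,3,4$ are $0.2511$, $0.2203$ and $0.2096$. The first should be compared with $\theta_2=1/4$, and the others with the numerical estimates of about $0.220$ and $0.210$ in \cite{EMB}.
\end{remark}

\begin{remark}\label{rem-discrete}
The relation (\ref{discrete}) follows by the argument which \cite{AD} gives for iterated integrals of the walk. Take $r\ge2$, unit variance, and $k_0=\lceil\log^4n\rceil$. Under the Koml\'os--Major--Tusn\'ady coupling, outside an event of probability $1/n$,
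$$|(r-1)!\,k^{1/2-r}S_k^{(r)}-Z_r(t)|\le C/\log n\qquad\text{for } k_0\le k\le n,\ \ k\le e^t\le k+1.$$
By the Cameron--Martin formula, moving the level by $o(1)$ does not change the exponent. So the constraints with $k_0\le k\le n$ hold with probability $n^{-\theta_r+o(1)}$. By Harris' inequality, adding the remaining ones multiplies this by at least $p_{k_0}^{(1)}\ge ck_0^{-1/2}$.
\end{remark}

Theorem \ref{main} is deduced from a general expansion of $\theta(f)$ around $f_\infty$, which is Proposition \ref{general} below. Earlier perturbative calculations start from a Markov process or from independent variables (see \cite{MS,Hil,EMB}). Here the starting point is an analytic process with no Markov property.

The general expansion applies also to the exponent $\vartheta(d)$ of the covariance $K(t)^{d/2}$. This is the persistence exponent of the heat equation on $\RR^d$ with white noise initial data \cite{MSBC,DM}, and $\vartheta(2)=\theta_\infty$.

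\begin{theorem}\label{heat}
There are constants $b_k$ such that for every $n\ge1$, as $d\to2$,
$$\vartheta(d)=\frac3{16}+\sum_{k=1}^nb_k(d-2)^k+O(|d-2|^{n+1}).$$
Each $b_k$ is a finite sum of absolutely convergent integrals of explicit functions, given by (\ref{bk}). In particular $b_1=(6G-1)/(8\pi^2)=0.0569\ldots$, where $G$ is Catalan's constant.
\end{theorem}

The coefficients in both theorems are built from the moments of the $\sech$ process conditioned to stay positive. The next proposition gives these moments, and is the starting point of the proofs. Write
$$\tau(t)=\tanh\frac t2,\qquad A(t)=\frac4\pi(t\coth t)'=\frac4\pi\Big(\coth t-\frac t{\sinh^2t}\Big).$$

\begin{proposition}\label{moments}
Let $Z$ have covariance $K$. As $a\to-\infty$ and $b\to\infty$, its law given $\{Z>0\text{ on }[a,b]\}$ converges, weakly and with all moments, to a stationary law $\PP^+$. For even $n$,
\begin{equation}\label{pf}
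\EE^+\prod_{j=1}^nZ(t_j)=\frac{\Pf\,[A(t_i-t_j)]_{i,j\le n}}{\prod_{i<j}\tau(t_i-t_j)}.
\end{equation}
For odd $n$ the same holds with the matrix bordered antisymmetrically by a last column of entries $2/\sqrt\pi$. At coinciding points the formula is understood by continuity.
\end{proposition}

\begin{remark}
The proof rests on the fact that conditioning $Z$ to vanish at a point multiplies it by a Blaschke factor. This is the idea of Peres and Vir\'ag \cite{PV}. It was used for the real process in \cite{MaSh}, where a formula of the shape (\ref{pf}) appears for the absolute moments of the unconditioned process.
\end{remark}

\section{Proof of Proposition \ref{moments}}

Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $\kappa$ denotes a joint cumulant. For a finite set or compact interval $I$, a superscript $I$ indicates conditioning on the event $E_I=\{Z>0\text{ on }I\}$. The Gaussian processes we condition have $C^1$ paths, so $\PP(\min_IZ=0)=0$ by Bulinskaya's lemma. Hence $E_I$ is almost surely the limit of the events $E_{I'}$, as finite sets $I'$ increase to a dense subset of $I$.

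\subsection{Decay of correlations}

We need estimates that are uniform in a neighborhood of $f_\infty$. Fix $\delta=1/20$. Call $f$ \emph{admissible} if $f=f_\infty/(1-q)$, where $q$ is even, real on $\RR$, holomorphic near the strip $|\Im\omega|\le\delta$, and bounded there by $1/20$. Since $|f_\infty(\omega)/f_\infty(\omega\pm i\delta)-1|\le\pi\delta$, an admissible $f$ satisfies
\begin{equation}\label{sector}
\tfrac12f_\infty\le f\le2f_\infty,\qquad |f(\omega\pm i\delta)-f(\omega)|\le\tfrac12f(\omega)\quad(\omega\in\RR).
\end{equation}
For a linear functional $\ell=\int Z\,d\mu$ with $\int e^{\delta|s|}\,d|\mu|<\infty$, put
$$\|\ell\|_t=\max_{y\in\{0,\pm\delta\}}\Big\|\int e^{y(s-t)}Z(s)\,\mu(ds)\Big\|_{L^2(\PP)}.$$

\begin{lemma}\label{decay}
Let $f$ be admissible and $\|\ell_j\|_{t_j}\le1$ for $j\le n$. Then, with constants independent of $f$ and of $I$ (which may be empty):
\begin{itemize}
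\item[(a)] $(\EE^I|\ell_1|^n)^{1/n}\le C\sqrt n$;
\item[(b)] $|\kappa^I(\ell_1,\dots,\ell_n)|\le C_n\exp(-\delta\diam\{t_1,\dots,t_n\}/n)$;
\item[(c)] if $t_1=t_2=t$, then $|\EE^I\ell_1\ell_2-\EE\ell_1\ell_2|\le C\exp(-\delta\dist(t,I)/4)$.
\end{itemize}
\end{lemma}

\begin{proof}
By approximation, we may assume that $I$ and the supports of the functionals lie in a finite set $J$. Let $\Sigma$ be the covariance matrix of $Z$ on $J$, let $|v|_\Sigma^2=v\cdot\Sigma v$, and let $D$ be the diagonal matrix with entries $e^{\delta s}$, $s\in J$. The matrices $D^{\pm1}\Sigma D^{\mp1}$ have symbols $f(\omega\pm i\delta)$. So by (\ref{sector}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{conj}
D^{\pm1}\Sigma D^{\mp1}=\Sigma^{1/2}(1+R_\pm)\Sigma^{1/2},\qquad\|R_\pm\|\le\tfrac12.
\end{equation}

Let $\nu$ be a Gaussian law on $\RR^J$ with covariance $\Sigma$ and any mean, conditioned to be positive on $I$. We claim that for polynomials $F$ and $H$,
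\begin{equation}\label{cov}
|\Cov_\nu(F,H)|\le5\,(\EE_\nu|D\nabla F|_\Sigma^2)^{1/2}(\EE_\nu|D^{-1}\nabla H|_\Sigma^2)^{1/2}.
\end{equation}
We combine the Helffer--Sj\"ostrand formula \cite{HS} with a conjugation in the manner of Combes and Thomas \cite{CT}. The constraint is a limit of weights $\exp(-\sum_{s\in I}U(x_s))$, with $U$ smooth and convex and with bounded derivatives of order two and higher. It suffices to treat such weights. Write the density as $e^{-V}$, and let $\mathcal L=-\Delta+\nabla V\cdot\nabla$, a non-negative operator on $L^2(\nu)$. The formula of \cite{HS} reads
$$\Cov_\nu(F,H)=\EE_\nu[\nabla F\cdot v],\qquad(\mathcal L+\nabla^2V)v=\nabla H.$$
Here $\nabla^2V-\Sigma^{-1}$ is diagonal and non-negative. It commutes with $D$, and so does $\mathcal L$. Thus $w=D^{-1}v$ satisfies
$$\EE_\nu[w\cdot D^{-1}\Sigma^{-1}Dw]\le\EE_\nu[w\cdot D^{-1}\nabla H].$$
By (\ref{conj}) the left side is at least $\frac29\EE_\nu|w|^2_{\Sigma^{-1}}$. Therefore $\EE_\nu|w|^2_{\Sigma^{-1}}\le(\frac92)^2\EE_\nu|D^{-1}\nabla H|^2_\Sigma$. Since $\nabla F\cdot v=D\nabla F\cdot w$, this proves (\ref{cov}).

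For (a) and (c) take $t_1=0$. We lower the barrier until the conditioning is harmless. Let
$$h(s)=\sech(\delta s/2),\qquad\varphi(s)=(e^{\delta s}+e^{-\delta s})h(s)\ge e^{\delta|s|/2}.$$
Note that $|h|^2_{\Sigma^{-1}}\le\frac1{2\pi}\int|\hat h|^2/f\le C$. Let $\EE_\lambda$ denote expectation given $Z+\lambda\varphi>0$ on $I$. Then $Z+\lambda\varphi$ has a law of the type $\nu$, and
$$\frac d{d\lambda}\EE_\lambda F(Z)=\Cov_\lambda(F,\varphi\cdot\Sigma^{-1}Z)-\EE_\lambda[\varphi\cdot\nabla F].$$
Split $\varphi=Dh+D^{-1}h$. By (\ref{conj}), $|D^{\mp1}\Sigma^{-1}D^{\pm1}h|_\Sigma\le2|h|_{\Sigma^{-1}}$. So (\ref{cov}) gives
\begin{equation}\label{lambda}
\Big|\frac d{d\lambda}\EE_\lambda F\Big|\le C\sum_\pm(\EE_\lambda|D^{\pm1}\nabla F|^2_\Sigma)^{1/2}.
\end{equation}
Let $\rho=\dist(0,I)$. Chebyshev's inequality for the suprema of $|Z|$ over unit intervals shows that the event $\{Z+\lambda\varphi>0\text{ on }I\}$ fails with probability at most $\frac12(\lambda_0/\lambda)^2e^{-\delta\rho}$, for an absolute constant $\lambda_0$. Hence $|\EE_{\lambda_0}\ell_1|\le2$, and by (\ref{lambda}), $|\EE_\lambda\ell_1|\le C$ for $0\le\lambda\le\lambda_0$. By the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL}, the centered absolute moments of $\ell_1$ under $\EE_\lambda$ are at most the Gaussian ones. This proves (a), for all these $\lambda$.

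For (c), apply (\ref{lambda}) to $F=\ell_1\ell_2$ and integrate from $0$ to $\lambda=\lambda_0e^{-\delta\rho/4}$. This gives $|\EE_\lambda F-\EE^IF|\le C\lambda$. At this $\lambda$ the failure probability is at most $\frac12e^{-\delta\rho/2}$, so also $|\EE_\lambda F-\EE F|\le Ce^{-\delta\rho/4}$.

For (b), divide the $t_j$ into two groups at their largest gap, of length $\gamma\ge\diam/n$. By (\ref{cov}) and (a), every mixed moment factorizes over the two groups up to an error $C_ne^{-\delta\gamma}$. The cumulant is a polynomial in the moments which vanishes when they factorize exactly, and (b) follows.
\end{proof}

\subsection{Equations for the moments}

Now let $f=f_\infty$ and $\tau_s=\tau(\cdot-s)$. The addition formula for $\cosh$ gives
$$K(u-v)-K(u-s)K(v-s)=\tau_s(u)\tau_s(v)K(u-v).$$
So given $Z(s)=0$ the process has the law of $\tau_sZ$, and given $Z(s)=Z'(s)=0$ it has the law of $\tau_s^2Z$.

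Fix $I=[a,b]$ and points $t,t_2,\dots,t_n$. Put $F(Z)=\prod_{j\ge2}Z(t_j)$, $h=K(\cdot-t)$ and $Y=Z/h$. The Cameron--Martin formula for the shift $\eps h$ gives
\begin{equation}\label{cm}
\EE[Z(t)F;E_I]=\sum_{j\ge2}h(t_j)\,\EE\Big[\prod_{l\ne1,j}Z(t_l);E_I\Big]
+\lim_{\eps\downarrow0}\frac1\eps\,\EE\big[F;-\eps<\min_IY\le0\big].
\end{equation}
Almost surely the minimum of $Y$ is attained at a single point \cite[Lemma 2.6]{KP}. Let $p_s$ be the density of $(Y(s),Y'(s))$. By the Kac--Rice formula with weights, an interior minimum contributes
$$\int_{-\eps}^0\!dx\int_a^b\!ds\ p_s(x,0)\,\EE\big[F\,Y''(s);\,Y\ge x\text{ on }I\,\big|\,Y(s)=x,\,Y'(s)=0\big]$$
to the last expectation. (This is \cite[Theorem 6.4]{AW} for continuous weights, and it extends to measurable weights by a monotone class argument.)

Under this conditioning, $Z-xh$ has the law of $\tau_s^2(Z+x\psi_s)$, where $\psi_s$ is deterministic and locally bounded, uniformly in $s\in I$. Also $p_s(0,0)=h(s)^2/\pi$, because $Z(s)$ and $Z'(s)$ are independent with variances $1$ and $1/4$. Since $(\tau_s^2)''(s)=1/2$, the integrand converges boundedly, as $x\to0$, to
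$$\frac{h(s)}{2\pi}\,\EE[Z(s)F(\tau_s^2Z);E_I].$$
In the same way, conditioning on $Y(a)$ or on $Y(b)$ shows that the endpoints contribute
$$\frac{h(a)}{\sqrt{2\pi}}\,\EE[F(\tau_aZ);E_I]+\frac{h(b)}{\sqrt{2\pi}}\,\EE[F(-\tau_bZ);E_I]$$
to the limit in (\ref{cm}).

Divide (\ref{cm}) by $\PP(E_I)$. We apply Lemma \ref{decay}(a) to $Z(u)$, and to $Z(u)-Z(v)$, which has norm $O(|u-v|)$ for $|u-v|\le1$. It shows that the conditioned laws are tight and have uniformly bounded moments. The endpoint terms vanish as $a\to-\infty$ and $b\to\infty$. So the moments $M_n$ of any limit law are bounded and continuous, and satisfy
\begin{equation}\label{sd}
\begin{split}
M_n(t,t_2,\dots,t_n)={}&\sum_{j\ge2}K(t-t_j)\,M_{n-2}\big((t_l)_{l\ne1,j}\big)\\
&+\frac1{2\pi}\int K(t-s)\prod_{j\ge2}\tau(s-t_j)^2\,M_n(s,t_2,\dots,t_n)\,ds.
\end{split}
\end{equation}

\subsection{Solving the equations}

The function $K/2\pi$ is the step density of a recurrent random walk. For $n=1$, (\ref{sd}) says that $M_1$ is a bounded harmonic function of this walk, hence a constant. For $n\ge2$, given $M_{n-2}$, equation (\ref{sd}) has at most one solution that is bounded in $t$. Indeed, after $N$ iterations the difference of two solutions is bounded by a constant times the expected product of the weight $\prod_j\tau(\cdot-t_j)^2\le1$ over $N$ steps of the walk. This tends to zero by recurrence.

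Let $\mathcal M_n$ be the right side of (\ref{pf}), bordered by the constant $M_1$ when $n$ is odd. We check that it solves (\ref{sd}). It is a symmetric meromorphic function, and has no pole at $t_i=t_j$ because the Pfaffian vanishes there. We shall use
\begin{equation}\label{shifts}
A(t\pm i\pi)=A(t)\mp\frac{4i}{\sinh^2t},\qquad\tau(t\pm i\pi)=\frac1{\tau(t)},\qquad K(t+i\pi)=-K(t-i\pi).
\end{equation}
Fix distinct real $t_2,\dots,t_n$. As a function of $t=t_1$, the Pfaffian is a linear combination of the $A(t-t_j)$ and a constant. So (\ref{shifts}) gives
\begin{equation}\label{difference}
\mathcal M_n(t+i\pi)+\mathcal M_n(t-i\pi)=2\prod_{j\ge2}\tau(t-t_j)^2\,\mathcal M_n(t).
\end{equation}
At $\pm i\pi$ both $A/\tau$ and $K$ have simple poles with residue $\mp2i$. Moreover $\tau(t-t_l)\tau(t_j-t_l)=1$ when $t=t_j\pm i\pi$. Expanding the Pfaffian along its first row, we conclude that
\begin{equation}\label{poles}
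\mathcal M_n-K(t_1-t_j)\,\mathcal M_{n-2}\big((t_l)_{l\ne1,j}\big)\quad\text{has no pole along }t_1-t_j=\pm i\pi.
\end{equation}
Thus $u(t)=\mathcal M_n-\sum_jK(t-t_j)\mathcal M_{n-2}$ is bounded and holomorphic on $|\Im t|\le\pi$. For real $t$, Poisson's formula for this strip reads
$$u(t)=\frac1{4\pi}\int K(t-s)\,[u(s+i\pi)+u(s-i\pi)]\,ds.$$
By (\ref{shifts}) and (\ref{difference}), this is (\ref{sd}). Hence $M_n=\mathcal M_n$ for all $n$, by induction.

Finally, Lemma \ref{decay}(b) gives $M_1^2=\lim_{t\to\infty}A(t)/\tau(t)=4/\pi$, and $M_1\ge0$. By Lemma \ref{decay}(a) the moments determine the limit law, which is therefore unique and stationary. \qed

\section{Proof of Theorem \ref{main}}

We first construct multilinear forms $W_k$ from (\ref{pf}). We then show that they give the Taylor coefficients of $\theta$ at $f_\infty$, and finally we evaluate them on polynomials.

\subsection{The multilinear forms}

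Let $\kappa_n^+(t_1,\dots,t_n)$ be the cumulants of $Z$ under $\PP^+$. Put $\tilde\kappa_2=\kappa_2^+-K(t_1-t_2)$, and $\tilde\kappa_n=\kappa_n^+$ for $n\ne2$. These functions are translation invariant, so their Fourier transforms live on the hyperplane $\sum\omega_j=0$. The next lemma says that subtracting the Gaussian part improves their decay. This is what will allow perturbations that are unbounded at high frequency, as $f_r/f_\infty$ is.

\begin{lemma}\label{fourier}
For $n\ge2$, the Fourier transform of $\tilde\kappa_n$ is bounded by $C_n\exp(-3\sum_j|\omega_j|)$.
\end{lemma}

\begin{proof}
The $\tilde\kappa_n$ are the formal cumulants associated with the moments
$$\tilde M_n=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\big(-K(t_i-t_j)\big)\,M_{n-2|\mathcal P|}(\text{unmatched points}),$$
where $\mathcal P$ runs over the partial matchings of $\{1,\dots,n\}$. In the tube $\{\max_j|\Im t_j|<\pi\}$ the only possible poles of $\tilde M_n$ are the hyperplanes $t_i-t_j=\pm i\pi$. Group each matching that covers neither $i$ nor $j$ with the one obtained by adding $\{i,j\}$. By (\ref{poles}) these poles cancel, so $\tilde M_n$ is holomorphic in the tube.

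Fix $3<b<b'<\pi$. By (\ref{pf}), $\tilde M_n$ is bounded on the set of points with $\max|\Im t_j|\le b'$ whose pairwise differences stay a fixed distance from $i\pi\mathbb Z$. Given any $t$ with $\max|\Im t_j|\le b$, consider the points $t+w(1,2,\dots,n)$. At most $3n^2$ small values of $w$ produce a difference in $i\pi\mathbb Z$, so some small circle $|w|=\text{const}$ stays a fixed distance from all of them. By the maximum principle, $\tilde M_n$ is bounded for $\max|\Im t_j|\le b$, and hence so is $\tilde\kappa_n$.

For real vectors $t,y$ with $|y|_\infty\le3$, the function $z\mapsto\tilde\kappa_n(t+zy)$ is thus bounded on the disc $|z|\le b/3$. By Lemma \ref{decay}(b), it is $O(e^{-c\diam t})$ on the real diameter. The two constants theorem gives the same bound at $z=i$, with a smaller $c$. We may therefore shift the contours in the Fourier integral by $-3i\operatorname{sign}\omega_j$, which proves the lemma.
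\end{proof}

With $x_1=0$, define
\begin{equation}\label{Fk}
F_k(a_1,\dots,a_k)=\int_{\RR^{k-1}}\kappa^+\big(Z(x_1)Z(x_1+a_1),\dots,Z(x_k)Z(x_k+a_k)\big)\,dx_2\cdots dx_k,
\end{equation}
and let $F_k^0$ be the same integral for the unconditioned process. By the Leonov--Shiryaev formula \cite{LeSh}, the integrand is a sum of products $\prod_B\kappa^+_{|B|}$. The sum runs over the partitions of the $2k$ points into blocks $B$ which connect the $k$ pairs. By Lemma \ref{decay}(b), the integrals converge absolutely and are bounded in $a$.

\begin{lemma}\label{nu}
There is a real signed measure $\nu_k$ on $\RR^k$, invariant under changes of sign of the coordinates, such that $\int e^{|\omega|_\infty}\,d|\nu_k|<\infty$ and
\begin{equation}\label{nuk}
F_k(a)-F_k^0(a)=2^k\int\prod_{j=1}^kf_\infty(\omega_j)\cos(a_j\omega_j)\,\nu_k(d\omega).
\end{equation}
\end{lemma}

\begin{proof}
In the Leonov--Shiryaev sum write each $\kappa_2^+$ as $K+\tilde\kappa_2$. The terms in which every block is a $K$ add up to $F_k^0$. Take any other term and insert the Fourier representation of each block; a singleton has frequency zero. Integration over the $x_j$ forces the two points of the $j$-th pair to carry opposite frequencies $\pm\omega_j$. The term therefore equals the integral, over a linear subspace of $\RR^k$, of $e^{ia\cdot\omega}$ times the product of the transforms of the blocks.

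Divide this product by $\prod_jf_\infty(\omega_j)$, assigning a factor $f_\infty(\omega_j)^{-1/2}\le Ce^{\pi|\omega_j|/2}$ to each of the $2k$ points. A block $K$ then contributes $1$. By Lemma \ref{fourier}, any other block contributes at most $C\exp(-1.4\sum|\omega|)$, the sum running over its points. The two points of a block $K$ carry the same $|\omega|$. So by connectedness, each $|\omega_j|$ occurs in some block that is not a $K$. The quotient is thus at most $Ce^{-1.4|\omega|_\infty}$. Since $F_k-F_k^0$ is real and even in each $a_j$, we may take real parts and symmetrize.
\end{proof}

For even functions $q_j$ of polynomial growth we set
$$W_k(q_1,\dots,q_k)=\int\prod_{j=1}^kq_j(\omega_j)\,\nu_k(d\omega),\qquad W_k[q]=W_k(q,\dots,q).$$
These forms are determined explicitly by (\ref{pf}), (\ref{Fk}) and (\ref{nuk}).

\subsection{Expansion of the exponent}

High frequencies will be removed with the following estimate.

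\begin{lemma}\label{stable}
Let $f_*(\omega)=c_*e^{-\omega^2}$. Suppose that the spectral densities $f,f'$ lie between $f_*$ and $b(1+\omega^2)^{-2}$, and that $|f-f'|\le\eta^2(1+\omega^2)^{-2}$ with $\eta\le1$. Then $|L_T(f)-L_T(f')|\le C\eta T$ for $T\ge1$, where $C$ depends only on $c_*$ and $b$.
\end{lemma}

\begin{proof}
Comparing both densities with their minimum, we may assume $f'\ge f$. Then $Z'=Z+Y$ has density $f'$, where $Y$ is independent of $Z$ with density $f'-f$. It suffices to give bounds that are uniform over finite sets $I\subset[0,T]$. Let $\Sigma$ be the covariance matrix of $Z$ on $I$, and put
$$\Psi(y)=\log\PP(Z+y>0\text{ on }I),\qquad L=-\Psi(0),\qquad\mu=\nabla\Psi(0).$$
The function $\Psi$ is increasing, and it is concave by Pr\'ekopa's theorem. Together with the Cameron--Martin formula and Jensen's inequality, this gives $\mu\ge0$ and
$$-L+\mu\cdot y-\tfrac12|y|^2_{\Sigma^{-1}}\le\Psi(y)\le-L+\mu\cdot y.$$
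Taking $y=\Sigma\mu$ and using $\Psi\le0$, we get $|\mu|^2_\Sigma\le2L$.

The covariance $K_*$ of $f_*$ is positive. Since $\mu\ge0$, for every integer $j$,
$$\int f_*(\omega-j)|\hat\mu(\omega)|^2d\omega\le\int f_*|\hat\mu|^2\le4\pi L.$$
Summing over $j$ gives $\operatorname{Var}(\mu\cdot Y)\le C\eta^2L$. Hence
$$\log\PP(Z'>0\text{ on }I)=\log\EE e^{\Psi(Y)}\le-L+C\eta^2L.$$

For the opposite bound, let $y_j=\sup_{[j,j+1]}|Y|$, so that $\EE y_j^2\le C\eta^2$. The function $h=\sum_{0\le j\le T}y_jK_*(\cdot-j)/K_*(1)$ dominates $|Y|$ on $[0,T]$. Also $|h|^2_{\Sigma^{-1}}\le\frac1{2\pi}\int|\hat h|^2/f_*\le C\sum y_j^2$. Therefore
$$\log\PP(Z'>0\text{ on }I)\ge\EE\Psi(-h)\ge-L-C\eta\sqrt{LT}-C\eta^2T.$$
This bound did not use $\eta\le1$. Slepian's lemma gives $L_T(f_*)\le CT$, so applying the bound to the pair $(f_*,f)$ shows that $L\le CT$. The lemma follows.
\end{proof}

\begin{proposition}\label{general}
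For small $\eps>0$, let $f^\eps=f_\infty/(1-p_\eps)$ be spectral densities for which $\theta(f^\eps)$ exists. Assume that:
\begin{itemize}
\item[(i)] $p_\eps$ is holomorphic near the strip $|\Im z|\le2\delta$, where $|p_\eps(z)|\le C\eps(1+|z|^2)$;
\item[(ii)] for each $N$ and all small enough $\eps$, $\ ce^{-\omega^2}\le f^\eps(\omega)\le C_N(1+\omega^2)^{-N}$ on $\RR$.
\end{itemize}
Then for every $n\ge1$,
$$\theta(f^\eps)=\theta_\infty-\sum_{k=1}^n\frac{W_k[p_\eps]}{k!}+O(\eps^{n+1}).$$
\end{proposition}

\begin{proof}
Write $p=p_\eps$, and set
$$N=6(n+1),\qquad\Lambda=\eps^{-1/6},\qquad\chi(z)=e^{-(z/\Lambda)^{2N}},\qquad q=p\chi^2,\qquad g_s=\frac{f_\infty}{1-sq}.$$
In the strip, $|\chi(\omega+iy)|\le C\exp(-\frac12(\omega/\Lambda)^{2N})$. Hence $|q|\le C\eps\Lambda^2$ there, and for small $\eps$ all the $g_s$, $0\le s\le1$, are admissible.

\smallskip\noindent\emph{Step 1: the cutoff.} Since $1/g_1=(1-\chi^2)/f_\infty+\chi^2/f^\eps$, the density $g_1$ lies between $f_\infty$ and $f^\eps$. For $|\omega|\le\Lambda$ we have $|p|\le1/2$, so $|g_1-f^\eps|\le Cf_\infty(\omega)(\omega/\Lambda)^{2N}$. For $|\omega|>\Lambda$ we use (ii). In both cases $|g_1-f^\eps|\le C\Lambda^{-2N}(1+\omega^2)^{-2}$, and Lemma \ref{stable} gives
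\begin{equation}\label{cut}
|L_T(g_1)-L_T(f^\eps)|\le C\eps^{n+1}T.
\end{equation}

\smallskip\noindent\emph{Step 2: derivatives in $s$.} Let $\phi,\psi$ be the real even functions with $\hat\phi=\chi f_\infty^{-1/2}$ and $\hat\psi=p\chi f_\infty^{-1/2}$. They are $O(e^{-2\delta|t|})$ for fixed $\eps$. Put
$$\xi_t=(\phi*Z)(t),\qquad\zeta_t=(\psi*Z)(t),\qquad Q_t=\tfrac12\xi_t\zeta_t.$$
A subscript $s$ refers to the spectral density $g_s$. The factor $f_\infty^{-1/2}$ is compensated by $g_s$ in the norms, so $\|\xi_t\|_t^2\le C\Lambda$ and $\|\zeta_t\|_t^2\le C\eps^2\Lambda^5$. The product of the two norms is at most $C\eps^{1/2}$. By Lemma \ref{decay}(b) and the Leonov--Shiryaev formula,
\begin{equation}\label{Qbound}
|\kappa_s^I(Q_{t_1},\dots,Q_{t_k})|\le C_k\,\eps^{k/2}e^{-c_k\diam\{t_1,\dots,t_k\}},
\end{equation}
uniformly in $s$ and $I$.

We have $\partial_sg_s=g_s^2\hat\phi\hat\psi$. So for linear functionals $\ell,\ell'$, Plancherel's formula gives
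$$\partial_s\Cov_s(\ell,\ell')=\int\Cov_s(\ell,\xi_t)\Cov_s(\ell',\zeta_t)\,dt.$$
Let $\Phi$ be a measurable function of polynomial growth of finitely many linear functionals, which we may take linearly independent. The derivative of their Gaussian density in $s$ is one half of the derivative of the covariance matrix contracted with the Hessian of the density. Two Gaussian integrations by parts identify this with a covariance:
$$\partial_s\EE_s\Phi=\int_\RR\Cov_s(\Phi,Q_t)\,dt.$$
Let $I\subset[0,T]$ be finite. Taking $\Phi=1_{E_I}$, and then $\Phi=H1_{E_I}$ with $H$ a polynomial, we get
$$\partial_s\log\PP_s(E_I)=\int_\RR(\EE_s^I-\EE_s)Q_t\,dt,\qquad\partial_s\EE_s^IH=\int_\RR\Cov_s^I(H,Q_t)\,dt.$$
A cumulant is a polynomial in moments, so the second identity implies
$$\partial_s\kappa_s^I(Q_{t_1},\dots,Q_{t_k})=\int_\RR\kappa_s^I(Q_{t_1},\dots,Q_{t_k},Q_t)\,dt.$$
The same holds for empty $I$.

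By Lemma \ref{decay}(c), the points $t\notin[0,T]$ contribute $O(1)$ to $\partial_s\log\PP_s(E_I)$. For $t\in[0,T]$ we expand $(\EE_s^I-\EE_s)Q_t$ in $s$ by Taylor's formula, bounding the remainder by (\ref{Qbound}). Integrating over $s\in[0,1]$ gives
\begin{equation}\label{taylor}
\log\frac{\PP_1(E_I)}{\PP_0(E_I)}=\sum_{k=1}^{2n+1}\frac1{k!}\int_0^Tw_k^I(t)\,dt+O(\eps^{n+1}T)+O(1),
\end{equation}
where
$$w_k^I(t)=\int_{\RR^{k-1}}(\kappa_0^I-\kappa_0)(Q_t,Q_{t_2},\dots,Q_{t_k})\,dt_2\cdots dt_k.$$
The errors are uniform in $I$, so (\ref{taylor}) holds also for $I=[0,T]$.

\smallskip\noindent\emph{Step 3: the limit $T\to\infty$.} Take $I=[0,T]$. By Proposition \ref{moments}, (\ref{Qbound}) and dominated convergence, as $t$ and $T-t$ tend to infinity, $w_k^I(t)$ converges to
$$2^{-k}\iint\prod_j\phi(u_j)\psi(v_j)\,(F_k-F_k^0)(v-u)\,du\,dv=\int\prod_j(f_\infty\hat\phi\hat\psi)(\omega_j)\,d\nu_k=W_k[q].$$
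Divide (\ref{taylor}) by $T$, let $T\to\infty$, and use (\ref{cut}). This gives
$$\theta(f^\eps)=\theta_\infty-\sum_{k=1}^{2n+1}\frac{W_k[q]}{k!}+O(\eps^{n+1}).$$
On $\RR$ we have $|q|\le|p|\le C\eps(1+\omega^2)$ and $|p-q|\le2|p|(\omega/\Lambda)^{2N}$. By the exponential moment in Lemma \ref{nu}, $W_k[q]=O(\eps^k)$ and $W_k[q]-W_k[p]=O(\Lambda^{-2N})$. This completes the proof.
\end{proof}

We apply the proposition to $f_r$, with $\eps=1/r$. Condition (ii) holds because $f_\infty\le f_r\le f_N$ for $r\ge N$. By (\ref{fr}),
$$f_r=\frac{f_\infty}{1-p_r},\qquad p_r(z)=1-\EE\cos(zV),\qquad V=\sum_{k\ge0}\frac{\Upsilon_k}{r+k+\frac12},$$
where the $\Upsilon_k$ are independent with density $\frac12e^{-|x|}$. The cumulant of $V$ of order $2j$ is $2(2j-1)!\sum_k(r+k+\frac12)^{-2j}$. By the Euler--Maclaurin formula, it has an asymptotic series in $1/r$ with rational coefficients, starting at $r^{1-2j}$. In particular
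$$\EE V^2=\frac2r+O(r^{-3}),\qquad\EE V^4=\frac{12}{r^2}+O(r^{-3}),\qquad\EE V^{2j}=O(r^{-j}).$$
Since $\EE e^{|V|/5}\le C$, the bound $|1-\cos zV|\le\frac12|z|^2V^2e^{|V|/10}$ in the strip gives (i). Taylor's formula for the cosine gives, uniformly on $\RR$,
\begin{equation}\label{pr}
p_r(\omega)=\sum_{j=1}^n\frac{u_j(\omega)}{r^j}+O\Big(\frac{(1+\omega^2)^{n+1}}{r^{n+1}}\Big),\qquad u_1=\omega^2,\quad u_2=-\frac{\omega^4}2,
\end{equation}
with even polynomials $u_j\in\QQ[\omega]$. Therefore $\theta_r=\theta_\infty+\sum_{k\le n}c_kr^{-k}+O(r^{-n-1})$, where
\begin{equation}\label{ck}
c_k=-\sum_{l=1}^k\frac1{l!}\sum_{j_1+\dots+j_l=k}W_l(u_{j_1},\dots,u_{j_l}).
\end{equation}

\subsection{Closed form of the coefficients}\label{sec-closed}

By (\ref{ck}), the following lemma gives $c_k=P_k(\pi^{-2})$ with $P_k$ as in the theorem. Its proof is the procedure for computing $P_k$.

\begin{lemma}
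For all integers $j_1,\dots,j_k\ge0$, the number $W_k(\omega^{2j_1},\dots,\omega^{2j_k})$ is a rational linear combination of $\pi^{-2},\pi^{-4},\dots,\pi^{-2k}$.
\end{lemma}

\begin{proof}
By Lemma \ref{nu}, $F_k-F_k^0$ is holomorphic for $\max|\Im a_j|<\pi+1/k$. Since $f_\infty(\omega)\cos(i\pi\omega)=2\pi$ and $\nu_k$ is invariant under sign changes,
\begin{equation}\label{deriv}
W_k(\omega^{2j_1},\dots,\omega^{2j_k})=(4\pi)^{-k}\prod_{l=1}^k(-\partial^2_{a_l})^{j_l}\,(F_k-F_k^0)\Big|_{a_1=\dots=a_k=i\pi}.
\end{equation}

Let $\mathcal R_m$ be the $\QQ$-linear span of the products $YR$ of the following kind. The factor $Y$ is a monomial of degree at most $m$ in $i\pi$ and the variables $x_j,a_j$. The factor $R$ is a Laurent polynomial over $\QQ$ in the $e^{x_j},e^{a_j}$, divided by a product of terms $e^\lambda\pm1$. Here $\lambda$ is a non-zero linear form, equal to a difference $x_i-x_j$ (possibly with $i=j$) plus an integer combination of the $a_l$. The cumulant in (\ref{Fk}) is a polynomial in moments of even order, with $2k$ points in each term. So by (\ref{pf}) it belongs to $\pi^{-k}\mathcal R_k$.

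We claim that integration over one variable $x=x_j$ takes an integrable element $u$ of $\mathcal R_m$ to $\mathcal R_{m+1}$. Fix generic real values of the other variables and write $u(x)=\sum_lx^lR_l(e^x)$, with $R_l$ rational. Integrability forces $u$ to have no real pole, and each $R_l$ to vanish at $0$ and $\infty$. With $B_l$ the Bernoulli polynomials, let
$$\beta_l(x)=\frac{(2\pi i)^{l+1}}{l+1}B_{l+1}\Big(\frac x{2\pi i}\Big).$$
This is a homogeneous rational polynomial of degree $l+1$ in $x$ and $i\pi$, and $\beta_l(x+2\pi i)-\beta_l(x)=2\pi i\,x^l$. Integrating $\sum_l\beta_l(x)R_l(e^x)$ around the strip $-1<\Im x<2\pi-1$ gives
\begin{equation}\label{bernoulli}
\int_\RR u(x)\,dx=-\sum_{\Im x\in\{0,\pi\}}\Res_x\ \sum_l\beta_l(x)R_l(e^x).
\end{equation}
Each pole is at another variable $x_i$ plus an integer combination of the $a_l$, possibly shifted by $i\pi$. The residues therefore lie in $\mathcal R_{m+1}$, as claimed. After $k-1$ integrations, $F_k\in\pi^{-k}\mathcal R_{2k-1}$ for generic real $a$.

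For the Gaussian term, Wick's formula gives
$$F_k^0(a)=\frac{(k-1)!}2\sum_{\sigma\in\{\pm1\}^k}K^{*k}(\sigma\cdot a).$$
We have $K^{*2}(y)=2y/\sinh(y/2)$. Differentiating $f_\infty^k$ twice shows that
$$k(k+1)K^{*(k+2)}(y)=4(y^2+\pi^2k^2)K^{*k}(y).$$
So $K^{*k}(y)$ is a rational polynomial of degree $k-1$ in $y$ and $i\pi$, divided by $\cosh(y/2)$ for odd $k$ and by $\sinh(y/2)$ for even $k$.

These expressions for $F_k$ and $F_k^0$ are meromorphic in $a$, so their difference represents $F_k-F_k^0$ in the whole domain of holomorphy. Put $a_j=i\pi+z_j$ and expand in iterated Laurent series in $z_1,\dots,z_k$. Then $e^{a_j}=-e^{z_j}$, and the denominator of $K^{*k}(\sigma\cdot a)$ becomes $\pm i^k\sinh(\sigma\cdot z/2)$. Hence every Laurent coefficient of $\pi^kF_k$ and of $\pi^kF_k^0$ is a rational polynomial in $i\pi$ of degree at most $2k-1$. By (\ref{deriv}), $W_k(\omega^{2j_1},\dots,\omega^{2j_k})$ is $\pi^{-2k}$ times such a polynomial. It is real, so only the even powers contribute.
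\end{proof}

\subsection{The first two coefficients}

Let $m=A/\tau$ be the two-point function of $\PP^+$, and let $g=\tau A/2\pi$. Near zero,
\begin{equation}\label{series}
A=\frac4\pi\Big(\frac23t-\frac4{45}t^3+\cdots\Big),\quad
m=\frac4\pi\Big(\frac43-\frac{t^2}{15}+\cdots\Big),\quad
g=\frac1{\pi^2}\Big(\frac23t^2-\frac{13}{90}t^4+\cdots\Big).
\end{equation}
For $n=2$, equation (\ref{sd}) reads $F_1-F_1^0=m-K=K*g$. Convolution with $K$ is injective on tempered functions, so (\ref{nuk}) gives
\begin{equation}\label{W1}
W_1(\cos a\omega)=\tfrac12g(a).
\end{equation}
Thus $W_1(\omega^2)=-2/(3\pi^2)$ and $W_1(\omega^4)=-26/(15\pi^2)$. In particular $c_1=2/(3\pi^2)$.

For $W_2$, take $(t_1,t_2,t_3,t_4)=(0,a,x,x+b)$ and abbreviate $\tau_{ij}=\tau(t_i-t_j)$, $A_{ij}=A(t_i-t_j)$. Then $F_2=\int[M_4-m(a)m(b)]\,dx$. Apply (\ref{sd}) in the variable $t_1$ to both $M_4$ and $m(a)$. This writes $F_2$ as a convolution with $K$ in the variable $a$. Removing the convolution from (\ref{nuk}), we get
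\begin{equation}\label{half}
4W_2(\cos a\omega,f_\infty\cos b\omega)=\sum_\pm(m-K)(a\pm b)+\frac{\tau(a)^2}{2\pi}\int\big[\tau_{13}^2\tau_{14}^2M_4-m(a)m(b)\big]\,dx.
\end{equation}

Fix real $a,b$ with $a$, $b$ and $a\pm b$ non-zero. We continue (\ref{half}) to $b+i\pi$ and to $b-i\pi$, add the results, and divide by $4\pi$. The left side becomes $4W_2(\cos a\omega,\cos b\omega)$. By (\ref{shifts}), $m$ is replaced by $g$ and $K$ by $0$. In the integral we perform the continuation by moving $t_3$. When $t_3=x\pm i\pi$, (\ref{pf}) and (\ref{shifts}) turn $\tau_{13}^2\tau_{14}^2M_4$ into
$$\tau_{14}^2\tau_{23}^2\tau_{34}^2M_4\mp4iJ(x),\qquad
J=\frac{\tau_{14}\tau_{23}\tau_{34}}{\tau_{12}\tau_{13}\tau_{24}}\Big(\frac{A_{12}}{\sinh^2b}+\frac{A_{24}}{\sinh^2x}-\frac{A_{14}}{\sinh^2(a-x)}\Big),$$
where everything is now evaluated at $t_3=x$. The contour passes just below the real axis for the upper sign and just above it for the lower sign. So the two integrals of $J$ combine into $8\pi$ times the sum of its real residues.

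The singularity of $J$ at $x=a-b$ is removable. The residue of $\tau(a)^2J$ at $x=a$ is $\pi g(a+b)$. Its residue at $x=0$ is $H_1+H_2$, where
$$H_1=\frac{2\tau(a)^2\tau(b)^2}{\tau(a-b)}\Big(\frac{A(b)}{\sinh^2a}-\frac{A(a)}{\sinh^2b}\Big),\qquad
H_2=\tau(a)\tau(b)\Res_{x=0}\frac{\tau(x+b)\tau(a-x)m(a-b-x)}{\tau(x)\sinh^2x}.$$
Altogether,
\begin{equation}\label{W2}
\begin{split}
4W_2(\cos a\omega,\cos b\omega)={}&g(a-b)+2g(a+b)+\frac{H_1+H_2}\pi\\
&+\frac{\tau(a)^2\tau(b)^2}{4\pi^2}\int\big[\tau_{14}^2\tau_{23}^2M_4-m(a)m(b)\big]\,dx.
\end{split}
\end{equation}

The coefficient of $a^2b^2$ on the left is $W_2(\omega^2,\omega^2)$. We compute it for each term on the right.

By (\ref{series}), the two terms involving $g$ give $-13/(5\pi^2)$.

For $H_1$, use $A(t)\sinh^2t=\frac4\pi(\frac23t^3+\frac2{15}t^5+\cdots)$ and $\tau(t)^2/\sinh^2t=\frac14(1-\frac12t^2+\cdots)$. Up to terms of degree six,
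$$H_1=-\frac1\pi\Big(1-\frac{a^2+b^2}2+\frac{(a-b)^2}{12}\Big)\Big(\frac23\,\frac{a^3-b^3}{a-b}+\frac2{15}\,\frac{a^5-b^5}{a-b}\Big).$$
The coefficient of $a^2b^2$ is $8/(15\pi)$.

For $H_2$, the derivative $\partial_a\partial_b$ of the numerator at $a=b=0$ is
$$\tau'^2m+2\tau\tau'm'+\tau^2m''=\frac4\pi\Big(\frac13-\frac{17}{60}x^2+\cdots\Big),$$
while $1/(\tau(x)\sinh^2x)=2x^{-3}-\frac12x^{-1}+\cdots$. The coefficient of $a^2b^2$ is therefore $\frac14\cdot\frac4\pi(-\frac{17}{30}-\frac16)=-11/(15\pi)$.

For the last term, letting $a,b\to0$ in (\ref{pf}) gives
$$\tau(x)^4M_4(0,0,x,x)-m(0)^2=4(AA''-A'^2)(x).$$
So this term contributes $-\frac1{8\pi^2}\int A'^2$. The Fourier transform of $(t\coth t)''$ is $2y^2/\sinh^2y$ with $y=\pi\omega/2$, and $\int_0^\infty y^4\csch^4y\,dy=\pi^2/3-\pi^4/45$. Plancherel's formula then gives $\int A'^2=\frac{128}{3\pi^2}-\frac{128}{45}$.

Adding the contributions,
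$$W_2(\omega^2,\omega^2)=-\frac{13}{5\pi^2}-\frac1{5\pi^2}+\frac{16}{45\pi^2}-\frac{16}{3\pi^4}=-\frac{22}{9\pi^2}-\frac{16}{3\pi^4}.$$
By (\ref{pr}) and (\ref{ck}),
$$c_2=\tfrac12W_1(\omega^4)-\tfrac12W_2(\omega^2,\omega^2)=\frac{16}{45\pi^2}+\frac8{3\pi^4}.$$
Since $\theta_\infty=3/16$, this proves Theorem \ref{main}. \qed

\begin{remark}
The value of $\theta_\infty$ also follows from the argument, so the proof does not depend on \cite{PS,FTZ}. The density $f_\infty(\omega/(1+\eps))$ has exponent $(1+\eps)\theta_\infty$, and Proposition \ref{general} with $n=1$ gives $\theta_\infty=-W_1(\pi\omega\tanh\pi\omega)$. Now
$$\pi\omega\tanh\pi\omega=\int_0^\infty(1-\cos\omega t)\,\frac{\cosh(t/2)}{2\sinh^2(t/2)}\,dt.$$
By (\ref{W1}) and an integration by parts,
$$\theta_\infty=\frac1{2\pi^2}\int_0^\infty\frac{(t\coth t)'}{\sinh(t/2)}\,dt=\frac1{2\pi^2}\int_0^\infty\Big(\frac32x\csch x+\frac12(x\csch x)''\Big)dx=\frac3{16}.$$
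\end{remark}

\section{Proof of Theorem \ref{heat}}

The spectral density of $K^{d/2}$ is proportional to $2|\Gamma(\frac d4+i\omega)|^2=f_\infty/(1-p_d)$, where
$$p_d(z)=1-\frac{\Gamma(\frac12+iz)\Gamma(\frac12-iz)}{\Gamma(\frac d4+iz)\Gamma(\frac d4-iz)}.$$
This function is holomorphic in $(d,z)$ for complex $|d-2|\le1$ and $|\Im z|\le2\delta$. It vanishes at $d=2$, and it is $O(1+|z|)$ by Stirling's formula. Cauchy's estimates give, for $|d-2|\le1/2$,
$$p_d(z)=\sum_{j=1}^nv_j(z)(d-2)^j+O\big(|d-2|^{n+1}(1+|z|)\big),\qquad v_j(z)=O(1+|z|).$$
In particular condition (i) of Proposition \ref{general} holds with $\eps=|d-2|$. Condition (ii) follows from Stirling's formula. Applying the proposition on each side of $d=2$ proves the expansion, with
\begin{equation}\label{bk}
b_k=-\sum_{l=1}^k\frac1{l!}\sum_{j_1+\dots+j_l=k}W_l(v_{j_1},\dots,v_{j_l}).
\end{equation}

The integral representation of the digamma function gives
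$$v_1(\omega)=\frac12\operatorname{Re}\frac{\Gamma'}\Gamma\Big(\frac12+i\omega\Big)=v_1(0)+\int_0^\infty\frac{1-\cos\omega t}{4\sinh(t/2)}\,dt.$$
By (\ref{W1}) we have $W_1(1)=0$, and
$$b_1=\frac18\int_0^\infty\frac{g(t)}{\sinh(t/2)}\,dt=\frac1{4\pi^2}\int_0^\infty\frac{(t\coth t)'}{\cosh(t/2)}\,dt
=\frac1{4\pi^2}\Big(\int_0^\infty x\,(2\sech x-\sech^3x)\,dx-1\Big).$$
Since $\int_0^\infty x\sech x\,dx=2G$ and $\int_0^\infty x\sech^3x\,dx=G-\frac12$, we obtain $b_1=(6G-1)/(8\pi^2)$. \qed

\end{document}
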